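\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bO}{\mathrm{O}}
\newcommand{\lo}{\mathrm{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Short cycles of random metric maps]{Short cycles of large genus random metric maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

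\begin{abstract}
Barazer, Giacchetto and Liu proved that the cycle lengths of a random metric map with a fixed number of faces converge to a Poisson point process as the genus grows. We give a short proof, based on cutting the map along subgraphs. It uses neither Teichm\"uller theory nor earlier asymptotic results on intersection numbers. It also shows that the same limit holds for all primitive closed curves.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{map}, or \emph{ribbon graph}, is a graph in which the half-edges around every vertex are cyclically ordered. Thickening it produces an oriented surface, whose boundary components are the \emph{faces} of the map. A \emph{metric} map has in addition a positive length on each edge.

The metric maps of genus $g$ with $n$ faces of prescribed lengths, and with all valencies at least three, form a model of the moduli space of curves. This space carries a natural finite measure, which Kontsevich used to prove Witten's conjecture \cite{Wit91,Kon92}. One can therefore ask what a typical metric map of large genus looks like, as one does for hyperbolic surfaces under the Weil--Petersson measure. This note concerns its short cycles.

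\subsection{The results}
Let $\bm{G}_{g,L}$ be a random metric map of genus $g$ with $n$ labelled faces of lengths $L = (L_1,\dots,L_n)$, drawn from Kontsevich's measure. Throughout, $n \ge 1$ is fixed and $L = L(g) \in \RR_{>0}^n$ satisfies
\begin{equation}\label{eq:scaling}
  |L| \coloneqq L_1 + \dots + L_n \sim 12g .
\end{equation}
Nothing is assumed about the individual $L_i$.

A \emph{cycle} is a connected subgraph whose vertices all have valency two. It is \emph{facial} if it is the boundary of a face. The \emph{length spectrum} $\Lambda(G)$ is the multiset of lengths of the non-facial cycles of $G$, and $N_{[a,b)}(G)$ is the number of its elements in $[a,b)$. We give a new proof of the main theorem of \cite{BGL25}.

\begin{introthm}[Barazer--Giacchetto--Liu]\label{thm:main}
As $g \to \infty$, the point process $\Lambda(\bm{G}_{g,L})$ converges in distribution to the Poisson point process on $\RR_{\ge 0}$ with intensity
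\[
  \lambda(\ell) \coloneqq \frac{\cosh(\ell) - 1}{\ell} .
\]
More precisely, for disjoint intervals $[a_1,b_1), \dots, [a_p,b_p) \subset \RR_{\ge 0}$, the variables $N_{[a_i,b_i)}(\bm{G}_{g,L})$ converge jointly in distribution to independent Poisson variables with means $\int_{a_i}^{b_i} \lambda(\ell)\, d\ell$.
\end{introthm}

Rescaling the metric gives the case $|L| \sim 12\mu g$, with intensity $(\cosh(\ell/\mu) - 1)/\ell$. Leaving out facial cycles is the convention of \cite[Section~3.1]{BGL25}. It makes no difference if all $L_i \to \infty$. Otherwise it is necessary, since a face of bounded length is a cycle with high probability.

A single estimate controls all the error terms. Call a connected subgraph a \emph{tangle} if it has more edges than vertices. Its length is the sum of the lengths of its edges.

\begin{introthm}\label{thm:tangle}
For fixed $B > 0$, the probability that $\bm{G}_{g,L}$ contains a tangle of length at most $B$ is $\bO(1/g)$.
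\end{introthm}

\begin{introcor}\label{cor:curves}
Theorem~\ref{thm:main} remains true if $\Lambda$ records the lengths of all primitive non-peripheral closed curves, or of any family of such curves that includes the non-facial cycles.
\end{introcor}

This covers simple closed curves, and the curves that use each edge at most $D$ times considered in \cite{BGL25}. It is shown there that the number of all closed curves with length in $[a,b)$ has infinite mean, and this is presented as a failure of the Poisson limit. By Corollary~\ref{cor:curves}, the moments diverge but the convergence in distribution persists.

\subsection{Related works and proof strategy}
The intensity $\lambda$ was found by Mirzakhani and Petri \cite{MP19} for closed hyperbolic surfaces. Janson and Louf \cite{JL23} met it again for one-faced maps, using a bijection with decorated trees that is specific to one face.

The proof of Theorem~\ref{thm:main} in \cite{BGL25} follows the plan of \cite{MP19}. It rests on the Fenchel--Nielsen coordinates and the integration formula of \cite{ABCGLW}, and on Aggarwal's asymptotic formula and uniform bound for intersection numbers \cite{Agg21}. Volumes are estimated by the saddle-point method. Separating and intersecting cycles are controlled by a sum over all stable graphs.

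We keep the method of moments, and $\lambda$ still arises as a ratio of volumes. Two changes remove the other ingredients.

First, we take moments only of the short cycles that meet no other short cycle. Cutting a trivalent map along a subgraph is a change of variables with Jacobian one. Cutting along disjoint cycles computes the moments, and cutting along a subgraph with two trivalent vertices proves Theorem~\ref{thm:tangle}. That theorem is then applied twice: to the map, and to the map after it has been cut.

Second, we allow maps to be disconnected. Separating cycles then need no special treatment, and the Virasoro recursion for the volumes becomes linear. The asymptotics we need follow from it by a short contraction argument. Apart from the method of moments, we quote only classical exact identities, collected in Theorems~\ref{thm:Kont} and~\ref{thm:DVV}.

Several ideas are borrowed. Proposition~\ref{prop:cut} is an elementary relative of the integration formulae of \cite{Mir07,ABCGLW}. Discarding subgraphs with more edges than vertices is classical for random regular graphs \cite{Bol80}. The word ``tangle'' is Friedman's \cite{Fri08}, and the hyperbolic counterpart of Theorem~\ref{thm:tangle} is due to Monk and Thomas \cite{MT22}. The statement about $v$ in Proposition~\ref{prop:coeff} is a special case of the results of \cite{Agg21}; see also \cite{GY21,GYZ26}. In our proof of it, the idea of running the recursion on the smallest index and the weight $3/2$ come from \cite{Agg21}, and the normalisation comes from \cite{GYZ26}.

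\section{Background}

\subsection{Cubic maps and the Kontsevich measure}
A \emph{cubic map} is a trivalent ribbon graph with labelled faces, \emph{not necessarily connected}. If it has $2\chi$ vertices and $n$ faces, then it has $3\chi$ edges and $\chi \equiv n \pmod 2$. If it is connected of genus $g$, then $\chi = 2g-2+n$.

The face lengths $\partial \ell \in \RR^n$ are linear forms in the edge lengths $\ell$, and these forms are independent. Indeed, in a linear relation the coefficients of the faces on the two sides of any edge add up to zero, which forces the three coefficients around any vertex to vanish. So for every $L \in \RR_{>0}^n$ the quotient $\delta(\partial\ell - L)\, d\ell$ of Lebesgue measure by $dL$ is a well-defined measure on the polytope $\{\ell > 0 : \partial \ell = L\}$. Put
\[
  \nu_{\chi,L} \coloneqq 2^{\chi} \sum_{\Gamma} \frac{1}{|\Aut(\Gamma)|}\, \delta(\partial \ell - L)\, d\ell ,
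\]
where $\Gamma$ runs over the cubic maps with $2\chi$ vertices and $n$ faces. Let $Z_\chi(L)$ be the total mass of $\nu_{\chi,L}$, and let $\PP_{\chi,L} \coloneqq \nu_{\chi,L}/Z_\chi(L)$.

\subsection{Volumes and the Virasoro recursion}
An \emph{odd tuple} is a tuple $k = (k_1,\dots,k_n)$ of positive odd integers. If $|k| = 6g-6+3n$ for an integer $g \ge 0$, write $k_i = 2d_i+1$ and set
\[
  v(k) \coloneqq 4^{g-1} \prod_{i=1}^n k_i!! \int_{\overline{\mathcal{M}}_{g,n}} \psi_1^{d_1} \cdots \psi_n^{d_n} .
\]
For all other tuples of integers set $v(k) \coloneqq 0$. The function $v$ is symmetric and non-negative.

\begin{theorem}[\cite{Kon92}; see also \cite{CMS11}]\label{thm:Kont}
Let $\chi = 2g-2+n$. On connected maps, $\nu_{\chi,L}$ is Kontsevich's symplectic volume measure. The symplectic volume is
\begin{equation}\label{eq:V}
  V_{g,n}(L) = 2^{n-\chi} \sum_{|k| = 3\chi} v(k) \prod_{i=1}^n \frac{L_i^{k_i-1}}{k_i!} ,
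\end{equation}
where $k$ runs over odd $n$-tuples.
\end{theorem}

There is one degenerate case. If $(g,n) = (0,3)$ and one $L_i$ is the sum of the other two, the only map is a figure eight, and the cubic maps have mass $0$ instead of $1$. For this type we shall only use \eqref{eq:V} as an upper bound.

In the next statement, $k_I$ is the subtuple indexed by $I$, and a hat marks omitted indices.

\begin{theorem}[\cite{Wit91,Kon92,DVV91}]\label{thm:DVV}
For every odd tuple $k$ other than $(3)$ and $(1,1,1)$,
\begin{equation}\label{eq:DVV}
  v(k) = \sum_{j=2}^n k_j\, v(k_1+k_j-3, k_{\widehat{1j}})
  + 2 \sum_{\alpha+\beta = k_1-3} \Bigl( v(\alpha,\beta,k_{\widehat{1}})
  + \sum_{I \sqcup J = \{2,\dots,n\}} v(\alpha,k_I)\, v(\beta,k_J) \Bigr),
\end{equation}
where $\alpha$ and $\beta$ are positive and odd. For the two exceptional tuples the right-hand side vanishes, while $v(3) = 1/8$ and $v(1,1,1) = 1/4$. Moreover, for $g \ge 1$,
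\begin{equation}\label{eq:onepoint}
  v(6g-3) = \frac{(6g-3)!!}{4 \cdot 6^g\, g!} .
\end{equation}
\end{theorem}

Intersection theory plays no further role. The reader may take \eqref{eq:V} as the definition of $v$; the recursion is derived directly from ribbon graphs in \cite{BCSW12}.

\subsection{The method of moments}
Write $(N)_r \coloneqq N(N-1)\cdots(N-r+1)$. We use the following standard fact \cite[Chapter~1]{Bol01}. Suppose that, along a sequence of random vectors $(N_1,\dots,N_p)$ of non-negative integers, $\EE[\prod_i (N_i)_{r_i}] \to \prod_i \lambda_i^{r_i}$ for all $r_1,\dots,r_p \ge 0$. Then the $N_i$ converge jointly in distribution to independent Poisson variables with means $\lambda_i$.

\section{The length spectrum}

\subsection{Setup}
By Theorem~\ref{thm:Kont}, the law of $\bm{G}_{g,L}$ is $\PP_{\chi,L}$ conditioned on connectedness, where $\chi = 2g-2+n$. From now on we work with $\PP_{\chi,L}$. Limits are taken as $\chi \to \infty$ with $\chi \equiv n \pmod 2$, and \eqref{eq:scaling} reads $|L| \sim 6\chi$. Counting valencies gives an observation that we use repeatedly:
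\begin{equation}\label{eq:dichotomy}
  \text{a connected subgraph with all valencies $\ge 2$ is a cycle or a tangle.}
\end{equation}

Fix disjoint intervals $[a_i,b_i)$ as in Theorem~\ref{thm:main}, and fix $B \ge \max_i b_i$. A cycle is \emph{short} if its length is at most $B$. It is \emph{isolated} if it is short and meets no other short cycle. Let $N_i^*$ be the number of isolated non-facial cycles with length in $[a_i,b_i)$. We shall prove three claims about $\PP_{\chi,L}$.
\begin{enumerate}[label=(\alph*)]
  \item\label{A} The map is connected with probability tending to $1$.
  \item\label{B} For any fixed $B'$, it contains a tangle of length at most $B'$ with probability $\bO(1/\chi)$.
  \item\label{C} For all $r_1,\dots,r_p \ge 0$, we have $\EE\bigl[\prod_i (N_i^*)_{r_i}\bigr] \to \prod_i \bigl( \int_{a_i}^{b_i} \lambda(\ell)\, d\ell \bigr)^{r_i}$.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tangle}, given the claims]
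Claims~\ref{A} and~\ref{B} give Theorem~\ref{thm:tangle}. By \ref{C} and the method of moments, $(N_1^*,\dots,N_p^*)$ has the required Poisson limit. Two distinct short cycles that meet form a tangle of length at most $2B$, by \eqref{eq:dichotomy}. So \ref{B} shows that $N_{[a_i,b_i)} = N_i^*$ for all $i$ with probability tending to $1$. By \ref{A}, conditioning on connectedness does not change the limit. Finally, joint convergence of the counts in all finite families of disjoint intervals implies convergence of the point process.
\end{proof}

\subsection{Volume estimates}
The disconnected version of $v$ is
\[
  w(k) \coloneqq \sum_{\mathcal{P}} \prod_{I \in \mathcal{P}} v(k_I),
\]
where $\mathcal{P}$ runs over the set partitions of the indices of $k$. The next result is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:coeff}
Let $c_\chi \coloneqq 3^\chi (\chi-1)!/(4\pi)$. For fixed $n$, we have $v(k) \sim w(k) \sim c_\chi$ as $\chi \to \infty$, uniformly over odd $n$-tuples with $|k| = 3\chi$.
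\end{proposition}

Put $\cS(x) \coloneqq \sinh(x/2)/(x/2)$, so that $\lambda(x) = \frac{x}{2}\, \cS(x)^2$.

\begin{corollary}\label{cor:vol}
The following estimates hold uniformly for $x$ with a fixed number of entries, all positive and bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{vol:conn} $V_{g,n}(L) \sim Z_\chi(L)$. This is Claim~\ref{A}.
  \item\label{vol:ratio} If $x$ has an even number of entries, then $Z_\chi(L,x)/Z_\chi(L) \to \prod_j \cS(x_j)$.
  \item\label{vol:drop} If $L'$ is obtained from $L$ by deleting at most three entries, then $Z_{\chi-1}(L',x) = \bO(Z_\chi(L)/\chi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A_m(L)$ be the coefficient of $z^m$ in $\prod_i \sinh(L_i z)/(L_i z)$. Summing over the ways of distributing the faces among components, we see that $Z_\chi(L)$ lies between $V_{g,n}(L)$ and the right-hand side of \eqref{eq:V} with $v$ replaced by $w$. Proposition~\ref{prop:coeff} therefore gives
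\begin{equation}\label{eq:Z}
  V_{g,n}(L) \sim Z_\chi(L) \sim 2^{n-\chi} c_\chi\, A_{3\chi-n}(L),
\end{equation}
for each fixed $n$ and uniformly over \emph{all} $L \in \RR_{>0}^n$. This proves \ref{vol:conn}.

Now let $m \coloneqq 3\chi-n$, which is even. Let $X \coloneqq \sum_i L_i U_i$, where the $U_i$ are independent and uniform on $[-1,1]$. Then $A_j(L) = \EE[X^j]/j!$ for all $j$. We have $|X| \le |L|$, and $X \ge (1-\varepsilon)|L|$ with probability at least $(\varepsilon/2)^n$. Hence $\sigma \coloneqq \EE[X^m]^{1/m}$ satisfies $\sigma \sim |L| \sim 2m$. The bound $|X| \le |L|$ and Jensen's inequality give
\[
  |L|^{-2j} \le \frac{\EE[X^{m-2j}]}{\EE[X^m]} \le \sigma^{-2j}
  \qquad (0 \le 2j \le m).
\]
So $A_{m-2j}(L)/A_m(L)$ tends to $4^{-j}$ for fixed $j$. Once $\sigma \ge m$, it is also at most $1$ for all $j$. By dominated convergence, for fixed $r \ge 0$ and uniformly in bounded $x$,
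\begin{equation}\label{eq:A}
  \frac{A_{m-2r}(L,x)}{A_m(L)}
  = \sum_{j} \frac{A_{m-2r-2j}(L)}{A_m(L)}\, A_{2j}(x)
  \longrightarrow 4^{-r} \sum_{j} 4^{-j} A_{2j}(x)
  = 4^{-r} \prod_j \cS(x_j).
\end{equation}
If $x$ has $2r$ entries, \eqref{eq:Z} and \eqref{eq:A} give \ref{vol:ratio}.

For \ref{vol:drop}, let $n'$ be the number of entries of $(L',x)$. We may assume that $n' \ge 1$ and $n' \equiv \chi-1 \pmod 2$, as the volume vanishes otherwise. Since $n' \ge n-3$, we have $3(\chi-1)-n' = m-2r$ for some fixed $r \ge 0$. Now apply \eqref{eq:Z}, using $c_{\chi-1} = \bO(c_\chi/\chi)$ and $A_{m-2r}(L',x) \le A_{m-2r}(L,x) = \bO(A_m(L))$.
\end{proof}

\subsection{Cutting along a subgraph}
Let $G$ be a metric cubic map, and let $H$ be a subgraph whose vertices have valency $2$ or $3$. As a ribbon graph, $H$ has faces of its own. At a bivalent vertex of $H$, the third half-edge of $G$ points into one of these faces, and we call it a \emph{leg} of that face. A face of $H$ without legs is a face of $G$. The other faces of $H$ are \emph{open}.

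To \emph{cut} $G$ along $H$, delete $H$ and take, for each open face, a circle of the same length. Attach the legs of that face to one side of the circle, in the positions they had along the face. The result is a metric cubic map $G'$, whose vertices are those of $G$ except for the trivalent vertices of $H$. The free side of each circle is a \emph{new} face. The other faces of $G'$ are the faces of $G$ that are not faces of $H$, with their lengths unchanged.

We cut along two kinds of decorated subgraphs:
\begin{itemize}
  \item an ordered tuple of disjoint oriented cycles, each with a base point;
  \item a subdivision of a fixed cubic map $K$, together with its identification with $K$.
\end{itemize}
The base points and trivalent vertices divide $H$ into \emph{branches}. Give each open face an origin, at the base point or at a fixed corner of $K$, and mark the corresponding point of the new face. Base points and marked points are treated as bivalent vertices, so that choosing one along a closed path of length $x$ multiplies volumes by $x$.

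Let $h$ list the lengths of the branches, and $\xi$ those of the open faces. Let $y$ list the lengths of the edges outside $H$, together with the distances of the legs from the origins, measured along the open faces.

\begin{lemma}\label{lem:coord}
The pair $(G,H)$ is determined by $h$ and the marked map $G'$. On each cell, Lebesgue measure in the edge lengths equals $dh\,dy$ for $(G,H)$, and $d\xi\,dy$ for the marked map $G'$. The two objects have the same number of automorphisms.
\end{lemma}

\begin{proof}
The metric $h$ determines the open faces, and the circles of $G'$ show where to put the legs back.

If a branch or a circle of length $t$ is subdivided at $0 < t_1 < \dots < t_j < t$, then the passage from the lengths of the pieces to $(t,t_1,\dots,t_j)$ has Jacobian $\pm 1$. This settles the case of $G'$. For a leg on a branch, the distance from the origin of its face is $\pm t_i$ plus a linear function of $h$. Passing to these distances again has Jacobian $\pm 1$.

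The components of $G$ that meet $H$ are made rigid by the decoration. Each component of $G'$ that comes from them contains a marked face, so it is rigid too. The remaining components are untouched.
\end{proof}

For $x \in \RR_{>0}^r$, consider a map $G'$ with face lengths $(L,x,x)$. Call it \emph{gluable} if the boundaries of its last $2r$ faces are pairwise disjoint cycles. In that case, mark an independent uniform point on each of these faces. For $s = 1,\dots,r$, identify the boundaries of faces $n+s$ and $n+r+s$ by the orientation-reversing isometry that matches their marked points. Almost surely no two vertices are identified, and we obtain a cubic map with face lengths $L$ and with $r$ disjoint non-facial cycles.

\begin{proposition}\label{prop:cut}
Let $F(G,C) \ge 0$ be a measurable function of a map $G$ and an ordered $r$-tuple $C$ of disjoint non-facial cycles. Let $\bar F(G')$ be the mean of $F$ over the gluings of $G'$ if $G'$ is gluable, and $0$ otherwise. Then
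\[
  \int \sum_C F(G,C)\, d\nu_{\chi,L}(G)
  = \int_{\RR_{>0}^r} \Bigl( \int \bar F\, d\nu_{\chi,(L,x,x)} \Bigr) \prod_{s=1}^r \frac{x_s\, dx_s}{2} .
\]
\end{proposition}

\begin{proof}
Give each cycle $C_s$ an orientation and a base point. Both of its faces are open, because it is not facial. Label the left one $n+s$ and the right one $n+r+s$. Up to null sets, cutting is a bijection from decorated pairs $(G,C)$ onto marked gluable maps, and its inverse is gluing. It preserves $\chi$, and we have $h = x$ and $\xi = (x,x)$, where $x$ lists the lengths of the cycles.

By Lemma~\ref{lem:coord}, the measure $\nu_{\chi,L}$ on decorated pairs and the measure $\nu_{\chi,(L,x,x)}\,dx$ on marked gluable maps agree. Indeed, up to the same automorphism weight, both equal $2^\chi \delta(\partial - L)\, dx\, dy$, where $\partial$ lists the lengths of the first $n$ faces. Now integrate $F/\prod_s (2x_s)$. The orientations and base points contribute $\prod_s (2x_s)$ on one side, and the marked points contribute $\prod_s x_s^2$ on the other.
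\end{proof}

As a check on the constant, take $\chi = n = r = 1$ and $F = 1$. The cubic map on the torus has three cycles, so the left-hand side is $3V_{1,1}(L) = L^2/16$. A map with face lengths $(L,x,x)$ is gluable exactly when $2x < L$, so the right-hand side is $\int_0^{L/2} \frac{x}{2}\, dx = L^2/16$.

\subsection{The negligible terms}
\begin{proof}[Proof of Claim~\ref{B}]
A minimal tangle has two trivalent vertices, and its other vertices are bivalent. It is therefore a subdivision of a cubic map $K$ with three edges and at most three faces. Fix $K$, its set of open faces, and the labels in $G$ of its remaining faces. There are $\bO(1)$ such choices.

For $h \in \RR_{>0}^3$, let $\xi(h)$ be the lengths of the open faces of $K$, and $\zeta(h)$ the lengths of the others. Split $L$ into the entries $L''$ that belong to the latter faces and the remaining entries $L'$. The cut map has $2(\chi-1)$ vertices and face lengths $(L',\xi(h))$, with a marked point on each new face. By Lemma~\ref{lem:coord}, the expected number of such tangles of length at most $B'$ is at most
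\[
  \frac{2}{Z_\chi(L)} \int_{|h| \le B'} Z_{\chi-1}\bigl(L',\xi(h)\bigr) \prod_f \xi_f(h)\;
  \delta\bigl(\zeta(h) - L''\bigr)\, dh .
\]
Each $\xi_f(h)$ is at most $2B'$. The linear forms $\zeta$ are independent, so the mass of $\delta(\zeta(h) - L'')\,dh$ on $\{h > 0 : |h| \le B'\}$ is bounded uniformly in $L''$. By Corollary~\ref{cor:vol}\ref{vol:drop}, the expectation is $\bO(1/\chi)$.
\end{proof}

\subsection{Isolated cycles}
\begin{proof}[Proof of Claim~\ref{C}]
Let $r \coloneqq r_1 + \dots + r_p$ and $Q \coloneqq \prod_i [a_i,b_i)^{r_i}$. The product $\prod_i (N_i^*)_{r_i}$ counts ordered $r$-tuples of distinct isolated non-facial cycles whose vector of lengths lies in $Q$. Such cycles are disjoint, so Proposition~\ref{prop:cut} gives
\begin{equation}\label{eq:moment}
  \EE\Bigl[ \prod_i (N_i^*)_{r_i} \Bigr]
  = \int_Q P_\chi(x)\, \frac{Z_\chi(L,x,x)}{Z_\chi(L)} \prod_{s=1}^r \frac{x_s\, dx_s}{2} .
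\end{equation}
Here $P_\chi(x)$ is the probability that a map $G'$ of law $\PP_{\chi,(L,x,x)}$ is gluable and that the cycles $C_1,\dots,C_r$ produced by the gluing are isolated. We show that both properties hold whenever $G'$ has no tangle of length at most $3B$.

\emph{The map is gluable.} A face of length at most $B$ traces a connected subgraph with all valencies at least two, which must be a cycle by \eqref{eq:dichotomy}. The face goes around this cycle once, since it does not backtrack and uses no oriented edge twice. If two such faces met, their union would also be a cycle. At a vertex of that cycle, both faces would occupy the one corner between its two half-edges, which is impossible.

\emph{The cycles are isolated.} Let $H \coloneqq C_1 \cup \dots \cup C_r$, and suppose that a short cycle $C' \ne C_s$ meets $C_s$. Then $C'$ has an edge outside $H$. Extend this edge along $C'$ in both directions until it reaches $H$. We obtain a path of length at most $B$ which meets $H$ only at its ends. In $G'$, this path joins two of the new faces, or joins one to itself. Together with their boundaries it forms a tangle of length at most $3B$, a contradiction.

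For fixed $x$, the lengths $(L,x,x)$ satisfy the scaling assumption with $n+2r$ faces. Claim~\ref{B} therefore gives $P_\chi(x) \to 1$. By Corollary~\ref{cor:vol}\ref{vol:ratio} and dominated convergence, \eqref{eq:moment} tends to
\[
  \int_Q \prod_{s=1}^r \frac{x_s}{2}\, \cS(x_s)^2\, dx_s
  = \prod_{i=1}^p \Bigl( \int_{a_i}^{b_i} \lambda(\ell)\, d\ell \Bigr)^{r_i} . \qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:coeff}}\label{sec:proof}

\subsection{A linear recursion}
Let $k$ be an odd $n$-tuple with $|k| = 3\chi$ and $\chi \ge 2$. In each term of $w(k)$, apply Theorem~\ref{thm:DVV} to the block containing the index $1$. The two terms in the bracket of \eqref{eq:DVV} combine: they correspond to $\alpha$ and $\beta$ lying in the same block or in different blocks. We obtain
\begin{equation}\label{eq:linear}
  w(k) = \sum_{j=2}^n k_j\, w(k_1+k_j-3, k_{\widehat{1j}})
  + 2 \sum_{\alpha+\beta = k_1-3} w(\alpha,\beta,k_{\widehat{1}}) + R(k).
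\end{equation}
The remainder comes from the two exceptional blocks. It equals $\frac18 w(k_{\widehat{1}})$ if $k_1 = 3$. If $k_1 = 1$, it is the sum of $\frac14 w(k_{\widehat{1ij}})$ over the pairs $1 < i < j$ with $k_i = k_j = 1$. Otherwise it is zero.

\subsection{The contraction}
Fix $M \ge 2$. Let $\cK_\chi$ be the set of odd tuples, of any length, with sum $3\chi$ and with at most $M$ entries equal to $1$. For $k \in \cK_\chi$, let $n(k)$ be its length and let $W(k) \coloneqq w(k)/c_\chi$. We claim that
\[
  \varepsilon_\chi \coloneqq \max_{k \in \cK_\chi} \, (2/3)^{n(k)}\, |W(k) - 1| \longrightarrow 0 .
\]
Error terms below depend only on $M$.

If $n(k) = 1$, then $w(k) = v(k)$, and \eqref{eq:onepoint} with Stirling's formula gives $W(k) = 1 + \lo(1)$.

Now let $n = n(k) \ge 2$, and reorder $k$ so that $k_1$ is its smallest entry. Drop from \eqref{eq:linear} the vanishing terms with $k_1 = k_j = 1$, and divide by $c_\chi = (3\chi-3)\,c_{\chi-1}$. This gives $W(k) = \sum_{k'} \rho(k')\, W(k')$, with weights $\rho(k') \ge 0$ that have three properties.
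\begin{enumerate}
  \item \emph{Every $k'$ lies in $\cK_{\chi-1}$.} If $k_1 \ge 3$, then $k$ has no entry $1$, and at most two are created. If $k_1 = 1$, then this entry disappears, and at most one new entry $1$ is created.
  \item \emph{The total weight is $1 + \bO(1/\chi)$.} The coefficients of the two sums in \eqref{eq:linear} add up to $(3\chi - k_1) + (k_1 - 3)$ if $k_1 \ge 3$, and to $3\chi - \#\{j : k_j = 1\}$ if $k_1 = 1$. Those of $R(k)$ add up to at most $M^2$.
  \item \emph{The tuples of length $n+1$ have total weight $q \le 1/n$, and all others have length at most $n-1$.} Indeed, $q = \max(k_1-3,0)/(3\chi-3)$ and $k_1 \le 3\chi/n$.
\end{enumerate}
By (2), we have $|W(k) - 1| \le \sum_{k'} \rho(k')\, |W(k') - 1| + \bO(1/\chi)$. If $n \ge 3$, then (1) and (3) give
\[
  (2/3)^n\, |W(k) - 1|
  \le \Bigl( \tfrac32\, q + \tfrac23 (1-q) + \bO(1/\chi) \Bigr) \varepsilon_{\chi-1} + \bO(1/\chi),
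\]
where $\frac32 q + \frac23(1-q) \le \frac{17}{18}$ because $q \le \frac13$. If $n = 2$, the shorter tuples have one entry and contribute $\lo(1)$, while the longer ones contribute at most $\frac32 q\, \varepsilon_{\chi-1} \le \frac34 \varepsilon_{\chi-1}$. Hence, for large $\chi$,
\[
  \varepsilon_\chi \le \tfrac{19}{20}\, \varepsilon_{\chi-1} + \lo(1),
\]
and so $\varepsilon_\chi \to 0$. For fixed $n$, taking $M \ge n$ gives $w(k) \sim c_\chi$ uniformly.

It remains to compare $v$ with $w$. We have
\[
  0 \le w(k) - v(k) \le \sum_{I} w(k_I)\, w(k_{I^c}),
\]
where $I$ runs over the fewer than $2^n$ non-empty proper subsets of $\{1,\dots,n\}$. A term vanishes unless $|k_I| = 3\chi_1$ and $|k_{I^c}| = 3\chi_2$ for positive integers with $\chi_1 + \chi_2 = \chi$. In that case it is $\bO(c_{\chi_1} c_{\chi_2})$, since the sequence $(\varepsilon_\chi)$ is bounded. As $(\chi_1-1)!\,(\chi_2-1)! \le (\chi-2)!$, this is $\bO(c_\chi/\chi)$. Therefore $v(k) \sim c_\chi$ as well. \qed

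\section{Closed curves}

A closed curve on a map is an unoriented free homotopy class. Its length is that of its non-backtracking representative, and it is \emph{peripheral} if it is homotopic to a face.

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Suppose that $G$ has no tangle of length at most $B$. A non-backtracking closed walk of length at most $B$ traces a connected subgraph with all valencies at least two. By \eqref{eq:dichotomy}, this subgraph is a cycle, and a primitive walk goes around it once. So the primitive non-peripheral closed curves of length at most $B$ are exactly the non-facial cycles of length at most $B$. By Theorem~\ref{thm:tangle}, this holds in $\bm{G}_{g,L}$ with probability $1 - \bO(1/g)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
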